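\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[]{Harmonic Measures of the Canonical Metrics on the Teichm\"uller Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\M}{{\mathcal M}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\MF}{{\mathcal{MF}}}
\newcommand{\PMF}{{\mathcal{PMF}}}
\newcommand{\UE}{{\mathcal{UE}}}
\newcommand{\Mod}{\operatorname{Mod}_g}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\len}{\operatorname{length}}
\newcommand{\bm}{{\mathbf m}}

\begin{document}
\maketitle
\numberwithin{equation}{section}
\tableofcontents

\section{Introduction}

Liu, Sun and Yau \cite{lsy1}, \cite{lsy2} proved that the
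K\"ahler-Einstein, Bergman, Ricci and perturbed Ricci metrics on the
Teichm\"uller space are equivalent to the Teichm\"uller metric, as is
the metric of McMullen \cite{mc}. They also proved that the
K\"ahler-Einstein metric has bounded geometry, and proposed this as a
tool for studying the boundary of the Teichm\"uller space. Each of
these Riemannian metrics defines a measure on the boundary, the exit
distribution of its Brownian motion. The Teichm\"uller metric defines
another one, the Thurston measure, which Miyachi \cite{mi2} identified
with the pluriharmonic measure of the Bers boundary. For the unit ball
and for the Teichm\"uller space of the torus, the harmonic and the
pluriharmonic measures agree.

In this paper we show that the equivalence of the metrics does not
reach the boundary. In every genus $g\geq 2$ the harmonic measure of the
K\"ahler-Einstein metric is singular to the Thurston measure, and so is
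that of every invariant Riemannian metric equivalent to it. For K\"ahler
metrics we prove in addition that the class of the harmonic measure
determines the K\"ahler class on the Deligne-Mumford compactification,
up to scale.

The analogous question for compact negatively curved surfaces was
settled by Katok \cite{kat} and Ledrappier \cite{le}. On the
Teichm\"uller space the closest results concern random walks on the
mapping class group. Kaimanovich and Masur \cite{km} constructed their
harmonic measures and conjectured singularity for walks of finite
support. Gadre \cite{ga} proved this, Gadre, Maher and Tiozzo \cite{gmt}
extended it to walks with finite first moment in the word metric, and
Kim and Zimmer \cite{kz} approached it through the rigidity of conformal
measures. The proofs in \cite{ga} and \cite{gmt} use the fact that such
a walk makes far fewer large Dehn twists than a typical Teichm\"uller
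geodesic. The Brownian motion has no such deficit, since the part of the
moduli space where an extremal length is below $1/K$ has volume of order
$1/K$. Our proof uses the reversibility of the Brownian motion instead.

The paper has three further sections. In Section 2 we construct the
harmonic measure from \cite{km} and \cite{ls}, and attach to it a
geodesic current by Kaimanovich's method of two-sided paths \cite{ka}.

In Section 3 we prove the singularity. The paths which go deep into a
cusp contribute a positive definite kernel to the current. We show that
the current of the Thurston measure cannot dominate such a kernel.

In Section 4 we express certain Lyapunov exponents of the Brownian
motion as intersection numbers, and recover the K\"ahler class from
them. The formula for the exponents is of the type due to Kontsevich and
Forni \cite{fo}; see \cite{ekz} for the Teichm\"uller flow and \cite{dd}
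for compact K\"ahler manifolds.

We turn to the precise statements. Fix $g\geq 2$ and let $n=3g-3$. We
write $\T$ for the Teichm\"uller space, $\Mod$ for the mapping class
group and $\PMF$ for the Thurston boundary. A smooth Riemannian metric
on $\T$ is called \emph{admissible} if it is $\Mod$-invariant and
equivalent, that is bi-Lipschitz, to the Teichm\"uller metric. The main
result is proved in Section 3:

\begin{theorem}\label{main}
The harmonic measure on $\PMF$ of every admissible metric is singular
with respect to the Thurston measure.
\end{theorem}

For a K\"ahler metric the Brownian motion also converges in the Bers
embedding, and we obtain:

\begin{cor}\label{bers}
For the K\"ahler-Einstein, Bergman, Ricci, perturbed Ricci and McMullen
metrics, the exit distribution of the Brownian motion on the Bers
boundary is singular with respect to the pluriharmonic measure.
\end{cor}

An admissible K\"ahler form $\omega$ extends to a closed current on the
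Deligne-Mumford compactification $\overline\M_g$. We denote its class by
$[\omega]$. The second result is proved in Section 4:

\begin{theorem}\label{class}
Let $\omega$ and $\omega'$ be admissible K\"ahler metrics. If $[\omega]$
and $[\omega']$ are not proportional, then their harmonic measures are
mutually singular.
\end{theorem}

Let $\tau$ be the Ricci metric and $h$ the Weil-Petersson metric.

\begin{cor}\label{pert}
The harmonic measures of the perturbed Ricci metrics $\tau+Ch$, $C>0$,
are pairwise singular. Each is singular to the harmonic measure of the
K\"ahler-Einstein metric.
\end{cor}

Two questions are not settled here. We do not prove that the harmonic
measure has less than full dimension. Nor do we separate the harmonic
measures of metrics in the same class, such as the K\"ahler-Einstein and
the Ricci metric.

\section{The Harmonic Measure and Its Geodesic Current}

This section associates to an admissible metric a measure on $\PMF$ and
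a measure on $\PMF\times\PMF$. The first is the exit distribution of a
Brownian path, and the second records both ends of a two-sided path.

We begin with the notation. Let $S$ be the underlying surface and $d$
the Teichm\"uller distance. Let $\Gamma\subset\Mod$ be the level $3$
subgroup, which is normal and torsion free, and let $D\subset\T$ be a
fundamental domain for $\Gamma$. The extremal length of a measured
foliation $\xi\in\MF$ at $x\in\T$ is $\Ext_x(\xi)$. It satisfies
\begin{equation}\label{ext}
|\log\Ext_x(\xi)-\log\Ext_y(\xi)|\leq 2d(x,y),\qquad
i(\xi,\eta)^2\leq \Ext_x(\xi)\Ext_x(\eta).
\end{equation}
Let $\UE\subset\PMF$ be the set of minimal uniquely ergodic foliations.
Distinct points $\xi,\eta\in\UE$ are the ends of a unique Teichm\"uller
geodesic $L(\xi,\eta)$, on which $-\frac12\log\Ext(\eta)$ is an arc
length parameter \cite{gm}.

The Thurston volume on $\MF$ is homogeneous of degree $2n$. A section of
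$\MF\setminus\{0\}\to\PMF$ gives a measure $m$ on $\PMF$, the volume of
the cone under the section. Its class is the class of the Thurston
measure. By homogeneity the measure
\[
d\Lambda_0=i(\xi,\eta)^{-2n}\,dm(\xi)\,dm(\eta)
\]
does not depend on the section, so it is $\Mod$-invariant. Masur
\cite{ma} proved that $\UE$ has full measure and that $\Mod$ acts
ergodically on $(\PMF\times\PMF,\Lambda_0)$.

Now fix an admissible metric, with Laplacian $\Delta$, heat kernel $p_t$
and volume element $dx$. The letters $c$ and $C$ stand for positive
constants which depend only on the metric. Fix a nonseparating simple
closed curve $\gamma$, let $H$ be its stabilizer in $\Gamma$, and put
\[
Z_K=\{x\in\T\mid \Ext_x(\gamma)\leq 1/K\}.
\]

\begin{lemma}\label{facts}
The following statements hold.
\begin{enumerate}
\item The Brownian motion does not explode, and
$\int d(x,y)p_1(x,y)\,dy\leq C$. The volumes of unit balls lie between
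$c$ and $C$. For each $R$ there is $c_R>0$ such that $d(x,y)\leq R$
implies $p_1(x,y)\geq c_R$, and $u(y)\geq c_Ru(x)$ for every positive
harmonic function $u$ on $\T$.
\item The volume of $\T/\Gamma$ is finite, and
$c/K\leq\vol(Z_K/H)\leq C/K$ for large $K$.
\item The bottom of the spectrum is positive on $\T$ and on $\T/H$.
\end{enumerate}
\end{lemma}

{\bf Proof.} Our metric is equivalent to the K\"ahler-Einstein metric,
which has bounded geometry \cite{lsy2}. The first statement therefore
follows from the Harnack inequality and the Gaussian heat kernel bounds
for uniformly elliptic operators \cite{sc}.

By \cite{lsy1} the metric is equivalent to the Poincar\'e metric in
pinching coordinates. A short curve with pinching coordinate $t$ has
extremal length comparable to $1/|\log|t||$, and the Poincar\'e area of
$\{|t|<e^{-K}\}$ is comparable to $1/K$. By \eqref{ext}, curves of
extremal length less than $1$ are disjoint, so the map
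$Z_K/H\to\T/\Gamma$ is at most $n$ to one. This gives the second
statement.

It is enough to check the third statement for the K\"ahler-Einstein
metric. The function $u=1/\Ext(\gamma)$ is $H$-invariant and of class
$C^1$. By Gardiner's formula the Teichm\"uller norm of $d\log u$ is
constant and nonzero, so $|\nabla\log u|\geq c$. Miyachi \cite{mi1}
proved that $-u$ is plurisubharmonic. Hence for compactly supported $f$
on $\T$ or $\T/H$,
\[
0\leq\int\langle\nabla u,\nabla(f^2/u)\rangle
=\int \left(2f\langle\nabla\log u,\nabla f\rangle-f^2|\nabla\log u|^2\right).
\]
The Schwarz inequality gives $c^2\int f^2\leq 4\int|\nabla f|^2$.

\qed

A family of probability measures $\nu_x$ on $\PMF$ is called harmonic if
$\int f\,d\nu_x$ is harmonic in $x$ for all continuous $f$. The
following proposition is a combination of known results.

\begin{prop}\label{exit}
There is a unique $\Mod$-equivariant harmonic family $\nu_x$. These
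measures have no atoms and are carried by $\UE$. They are either
singular or absolutely continuous with respect to $m$. For almost every
Brownian path $B_t$ from $x$, the measures $\nu_{B_t}$ converge to a
point mass $\delta_\xi$, and $B_t$ converges to $\xi$ in the Thurston
compactification along a sequence of times. The law of $\xi$ is $\nu_x$.
\end{prop}

{\bf Proof.} Take any measurable $\Gamma$-equivariant family of
probability measures and apply $\frac1N\int_1^{N+1}e^{t\Delta}dt$. After
testing against a continuous function, the result is bounded and its
Laplacian is $O(1/N)$. So a subsequence converges to a
$\Gamma$-equivariant harmonic family $\nu_x$.

The manifold $\T/\Gamma$ has finite volume, hence is recurrent. Fix
$o\in\T$. The discretization of Lyons and Sullivan \cite{ls}, \cite{bl}
gives a probability measure $p$ of full support on $\Gamma$ with two
properties. Bounded harmonic functions are $p$-harmonic on $\Gamma o$,
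and the $p$-random walk $w_k$ can be coupled to the Brownian motion from
$o$ so that $d(B_{t_k},w_ko)\leq C$ at certain times $t_k\to\infty$. The
first property says that $\nu_o$ is $p$-stationary. By
\cite[Theorem 2.2.4]{km} the $p$-stationary probability measure on
$\PMF$ is unique and has no atoms, and $w_ko$ converges almost surely to
a point $\xi\in\UE$ with this law. It follows that
$w_k\nu_o\to\delta_\xi$.

Since $o$ is arbitrary, the family is unique. As $\Gamma$ is normal, it
is then $\Mod$-equivariant. The absolutely continuous part of $\nu_o$ is
again stationary, so it is $0$ or $\nu_o$. The martingale $\nu_{B_t}$
converges almost surely. Its limit is $\delta_\xi$, because
$\nu_{B_{t_k}}\leq Cw_k\nu_o$ by the Harnack inequality. Finally
$B_{t_k}\to\xi$, because convergence to a point of $\UE$ is preserved
under bounded perturbations \cite[Lemma 1.4.2]{km}.

\qed

We call $\xi$ the exit point of the path and $\nu=\nu_o$ the harmonic
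measure. Its class does not depend on $o$.

Let $\Omega$ be the space of sequences $(x_k)_{k\in\mathbb Z}$ in $\T$.
We give it the measure $\bm$ for which $x_0$ is distributed by the volume
and, given $x_0$, the future and the past are independent Brownian
motions observed at integer times. Since $p_1$ is symmetric, the shift
$\sigma$ preserves $\bm$. The quotient $\Omega/\Gamma$ has finite
measure, and $\sigma$ is ergodic on it because the Brownian motion on
$\T/\Gamma$ is ergodic. Almost every sequence has distinct exit points
$\xi_-,\xi_+\in\UE$, whose law given $x_0$ is $\nu_{x_0}\times\nu_{x_0}$.
We write $e=(\xi_-,\xi_+)$.

By Lemma \ref{facts}(3), almost every sequence visits each ball only
finitely often. So there is $F\geq0$ with $\sum_kF\circ\sigma^k=1$; for
example, $F$ can indicate that $d(o,x_k)$ first attains its minimum at
$k=0$. We define the \emph{current} of the metric by
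\[
\Lambda=e_*(F\bm).
\]
Since $e\circ\sigma=e$, every measurable $A\geq0$ satisfies
\begin{equation}\label{transport}
e_*(A\bm)=e_*\Big(\big(\textstyle\sum_kA\circ\sigma^k\big)F\bm\Big).
\end{equation}
Thus $\Lambda$ does not depend on $F$ and is $\Mod$-invariant. It is
nonzero, and absolutely continuous with respect to $\nu\times\nu$.

Let $y_k$ be the point of $L=L(\xi_-,\xi_+)$ at which $\Ext(\xi_+)$ has
the same value as at $x_k$. By \eqref{ext},
\begin{equation}\label{proj}
d(y_k,y_{k+1})\leq d(x_k,x_{k+1}).
\end{equation}

\begin{prop}\label{finite}
We have $\int\len(L\cap D)\,d\Lambda<\infty$. If $\nu$ is not singular
with respect to $m$, then $\Lambda$ is a positive constant multiple of
$\Lambda_0$.
\end{prop}

{\bf Proof.} We claim that the segments $[y_k,y_{k+1}]$ almost surely
cover $L$. Otherwise, on an invariant set of positive measure, the
points $y_k$ have a supremum or an infimum $y_*\in L$. Then $d(x_0,y_*)$
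is a finite function on a $\sigma$-invariant part of $\Omega/\Gamma$.
The Poincar\'e recurrence theorem gives $\liminf d(x_k,y_*)<\infty$,
which contradicts transience.

Now apply \eqref{transport} to $A=\len([y_0,y_1]\cap D)$. The claim and
the $\Gamma$-invariance of $\bm$ give
\[
\int\len(L\cap D)\,d\Lambda\leq\int_\Omega\len([y_0,y_1]\cap D)\,d\bm
=\int_{\Omega/\Gamma}d(y_0,y_1)\,d\bm.
\]
The last integral is finite by \eqref{proj} and Lemma \ref{facts}. The
same holds for the translates of $D$, so $\Lambda$ is $\sigma$-finite.

If $\nu$ is not singular, it is absolutely continuous by Proposition
\ref{exit}. Then $\Lambda$ has a finite density with respect to
$\Lambda_0$. This density is $\Mod$-invariant, hence constant by Masur's
theorem.

\qed

\section{The Singularity of the Harmonic Measure}

We prove Theorem \ref{main} in this section. Let us explain the idea. A
Brownian path which passes through the cusp $Z_K$ has two independent
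halves. So the contribution of these paths to $\Lambda$ is an average of
measures of the form $\pi\times\pi$, and it obeys the Schwarz
inequality. If $\Lambda$ is a multiple of $\Lambda_0$, most of this
contribution sits on pairs of foliations with intersection number of
order $K$. But two typical partners of a given foliation have
intersection number of order $K^2$ with each other, and such pairs carry
almost no weight. The Schwarz inequality does not allow this.

We first set up coordinates. Let $T$ be the Dehn twist about $\gamma$,
and use the section
\[
P=\{\xi\in\MF\mid i(\xi,\gamma)=1\}
\]
to define $m$. It represents every point of $\UE$, and $m$ is invariant
under $H$ and $T$. For $\xi,\eta\in P$ and $j\geq0$, the intersection
inequality for Dehn twists \cite{flp} reads
\begin{equation}\label{twist}
|i(\xi,T^j\eta)-j|\leq i(\xi,\eta).
\end{equation}

Complete $\gamma$ to a pants decomposition. In Dehn-Thurston coordinates
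a measured foliation is a pair $(s,w)$, where $s$ is its intersection
number with $\gamma$ and
\[
w\in W=\mathbb R\times(\mathbb R^2/\pm1)^{n-1}
\]
consists of the twist about $\gamma$ and the coordinates of the other
curves. These coordinates are homogeneous, $P=\{(1,w)\}$, and $m$ is a
constant multiple of the Lebesgue measure $dw$ in dimension $2n-1$. Luo
and Stong \cite{lst} proved that the intersection number is Lipschitz in
these coordinates. In particular, for $\xi$ in a bounded subset of $P$,
\begin{equation}\label{lip}
|i(\xi,(1,w))-i(\xi,(0,w))|\leq C\qquad\text{for all }w\in W.
\end{equation}
The foliation $(0,w)$ is a multiple of $\gamma$ plus a foliation of
$S\setminus\gamma$. This subsurface has positive genus. Almost every
foliation on it is minimal and uniquely ergodic, so
\begin{equation}\label{positive}
i((0,w),(0,w'))>0\qquad\text{for almost all }(w,w')\in W\times W.
\end{equation}

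{\bf Proof of Theorem \ref{main}.} Suppose that $\nu$ is not singular.
By Proposition \ref{finite}, $\Lambda$ is a constant multiple of
$\Lambda_0$. We keep this assumption in the next two lemmas.

\begin{lemma}\label{domain}
The action of $H$ on $\UE\subset P$ has a bounded measurable fundamental
domain $B$, and
\begin{equation}\label{integrable}
\int_B\int_W\big(1+i(\xi,(0,w))\big)^{-2n}\,dw\,dm(\xi)<\infty.
\end{equation}
\end{lemma}

{\bf Proof.} A foliation $\xi\in\UE$ and the curve $\gamma$ fill $S$, so
they are the two foliations of a unique quadratic differential
\cite{gm}. This gives an $H$-equivariant map to $\T$. Hence $H$ acts
freely and has measurable fundamental domains. Cutting along $\gamma$
turns $\xi$ into a system of disjoint arcs of total weight $1$. There
are finitely many arc systems modulo $H$, and the gluing parameter can
be moved into a bounded interval by a power of $T^3\in H$. So a bounded
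set meets every orbit, and we choose $B$ inside it.

Let $E\subset B\times P$ be the set of pairs whose geodesic meets $Z_4$.
By \eqref{ext} such a geodesic spends time at least $\frac12\log2$ in
$Z_2$. The map $Z_2/H\to\T/\Gamma$ is at most $n$ to one, so
\[
\tfrac12(\log 2)\,\Lambda_0(E)\leq\int_{B\times P}\len(L\cap Z_2)\,d\Lambda_0
\leq n\int\len(L\cap D)\,d\Lambda_0<\infty
\]
by Proposition \ref{finite}.

Rafi \cite{ra} proved that $\gamma$ becomes arbitrarily short on
$L(\xi,\eta)$ if the distance between $\xi$ and $\eta$ in the annular
complex of $\gamma$ is large enough. The distance between $\eta$ and
$T^j\eta$ in this complex is $j+O(1)$. So there is a fixed $j$ such
that, for almost every $(\xi,\eta)\in B\times P$, at least one of
$(\xi,\eta)$ and $(\xi,T^j\eta)$ lies in $E$. If $i(\xi,\eta)\leq R$,
both pairs have intersection number at most $j+R$ by \eqref{twist}.
Since $T$ preserves $m$, we get
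\begin{equation}\label{pairs}
(m\times m)\{(\xi,\eta)\in B\times P\mid i(\xi,\eta)\leq R\}
\leq2(j+R)^{2n}\Lambda_0(E)<\infty.
\end{equation}

The function $w\mapsto i(\xi,(0,w))$ is homogeneous of degree one on the
$(2n-1)$-dimensional cone $W$. So the inner integral in
\eqref{integrable} is a constant times the volume of
$\{w\mid i(\xi,(0,w))\leq1\}$. By \eqref{lip} this volume is at most a
constant times $m\{\eta\mid i(\xi,\eta)\leq1+C\}$. Now \eqref{pairs}
proves the lemma.

\qed

The next lemma isolates the contribution of the cusp. Its constants do
not depend on $K$.

\begin{lemma}\label{kernel}
For every large integer $K$ there are finite measures $\pi_x$ on $P$,
$x\in\T$, such that the measure
$\Lambda_K=\int_\T\pi_x\times\pi_x\,dx$ satisfies
\begin{equation}\label{lower}
\Lambda_K(B\times P)\geq c/K
\end{equation}
and
\begin{equation}\label{upper}
d\Lambda_K\leq C\big(K+i(\xi,\eta)\big)^{-2n}\,dm(\xi)\,dm(\eta).
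\end{equation}
\end{lemma}

{\bf Proof.} Write $Z=Z_K$. Start the Brownian motion at $z\in Z$, and
count the integer times $k\geq0$ at which it lies in $Z$. The integral
over $Z/H$ of the expected count is
\[
\sum_{k\geq0}\langle e^{k\Delta}1_{Z/H},1_{Z/H}\rangle_{L^2(\T/H)}
\leq C\vol(Z/H)
\]
by Lemma \ref{facts}(3). Let $\nu'_z$ be the law of the exit point
restricted to the event that the count is at most $N$. We denote the
total mass of a measure by $|\cdot|$. By the Markov inequality we can
fix $N$, independent of $K$, so that
\begin{equation}\label{half}
\int_{Z/H}|\nu'_z|\,dz\geq\tfrac12\vol(Z/H).
\end{equation}
The family $\nu'_z$ is equivariant under $H$ and $T$, since they
preserve $Z$. We define
\[
\pi_x=\int_{\{z\in Z\,\mid\, d(x,z)\leq1\}}\nu'_z\,dz.
\]

By \eqref{half} and Lemma \ref{facts} we have
$\int_{\T/H}|\pi_x|\,dx\geq c/K$. By \eqref{ext} the measure $\pi_x$
vanishes unless $\Ext_x(\gamma)\leq e^2/K$, and this region has volume
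at most $C/K$ in $\T/H$. Since $B$ is a fundamental domain, the Schwarz
inequality gives
\[
\Lambda_K(B\times P)=\int_\T\pi_x(B)|\pi_x|\,dx
=\int_{\T/H}|\pi_x|^2\,dx\geq c/K.
\]
This is \eqref{lower}.

For \eqref{upper}, let $A\subset\Omega$ be the set of sequences with
$x_0,x_1\in Z$ which visit $Z$ at most $N$ times for $k\leq0$ and at
most $N$ times for $k\geq1$. Then $\sum_k1_A\circ\sigma^k\leq2N$. The
Markov property and \eqref{transport} give
\begin{equation}\label{dominate}
\int_Z\int_Zp_1(z,z')\,\nu'_z\times\nu'_{z'}\,dz\,dz'
=e_*(1_A\bm)\leq2N\Lambda\leq C\Lambda_0.
\end{equation}
On the other hand, the definition of $\pi_x$ shows that
\[
\Lambda_K\leq C\iint_{z,z'\in Z,\ d(z,z')\leq2}\nu'_z\times\nu'_{z'}\,dz\,dz'.
\]
A surface $z'\in Z$ contains an annulus of modulus at least $K$ about
$\gamma$. A shear of this annulus realizes $T^K$ with bounded
dilatation, so $d(z',T^Kz')\leq C$. The heat kernel $p_1$ is bounded
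below at bounded distance. Hence the left side of \eqref{dominate}
dominates a fixed multiple of $\Lambda_K$, and also a fixed multiple of
$(1\times T^K)_*\Lambda_K$. It follows that the density of $\Lambda_K$
with respect to $m\times m$ is at most
\[
C\max\{i(\xi,\eta),\,i(\xi,T^K\eta)\}^{-2n}.
\]
By \eqref{twist} the maximum is at least $\frac13(K+i(\xi,\eta))$.

\qed

We return to the proof of the theorem. For $a>0$ let
\[
P_a=\{(1,w)\in P\mid |w|\leq aK\}.
\]
We estimate $\Lambda_K$ separately on $B\times(P\setminus P_a)$ and on
$B\times P_a$.

By \eqref{lip}, for large $K$ and $\xi\in B$ we have
$K+i(\xi,(1,w))\geq\frac12(K+i(\xi,(0,w)))$. We use \eqref{upper} and
replace $w$ by $Kw$ to obtain
\[
\Lambda_K(B\times(P\setminus P_a))\leq
\frac CK\int_B\int_{|w|>a}\big(1+i(\xi,(0,w))\big)^{-2n}\,dw\,dm(\xi).
\]
By \eqref{integrable} we can fix $a$, independent of $K$, so that the
right side is less than half of the lower bound in \eqref{lower}. Thus,
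for all large $K$,
\begin{equation}\label{near}
\Lambda_K(B\times P_a)\geq c/K.
\end{equation}

Since $B$ is bounded, \eqref{upper} gives
\begin{equation}\label{bb}
\Lambda_K(B\times B)\leq CK^{-2n}.
\end{equation}
Next we replace $(w,w')$ by $(Kw,Kw')$ in the integral of \eqref{upper}
over $P_a\times P_a$. The intersection number is homogeneous in each
variable, so
\[
\Lambda_K(P_a\times P_a)\leq CK^{2n-2}\iint_{|w|,|w'|\leq a}
\Big(1+K\,i\big((K^{-1},w),(K^{-1},w')\big)\Big)^{-2n}dw\,dw'.
\]
The integrand is at most $1$. By \eqref{positive} and the continuity of
the intersection number, it tends to $0$ almost everywhere as
$K\to\infty$. Therefore
\begin{equation}\label{pp}
\Lambda_K(P_a\times P_a)=o(K^{2n-2}).
\end{equation}
Finally, the Schwarz inequality together with \eqref{bb} and \eqref{pp}
gives
\[
\Lambda_K(B\times P_a)=\int_\T\pi_x(B)\pi_x(P_a)\,dx
\leq\Lambda_K(B\times B)^{1/2}\Lambda_K(P_a\times P_a)^{1/2}=o(1/K).
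\]
This contradicts \eqref{near}, and the theorem is proved.

\qed

\begin{rem}
The hypothesis $g\geq2$ enters through \eqref{positive}. On the torus
every foliation disjoint from $\gamma$ is a multiple of $\gamma$, so the
left side of \eqref{positive} vanishes and \eqref{pp} fails.
\end{rem}

{\bf Proof of Corollary \ref{bers}.} The five metrics are admissible by
\cite{lsy1}, \cite{lsy2} and \cite{mc}. They are K\"ahler, so the
coordinates of the Bers embedding are bounded harmonic functions and
converge along almost every Brownian path. By \cite{br} and the ending
lamination theorem \cite{bcm}, a sequence which converges to $\xi\in\UE$
converges in the Bers embedding to the unique boundary group with ending
lamination $\xi$. This defines an injective Borel map from $\UE$ to the
Bers boundary. It carries $\nu$ to the exit distribution by Proposition
\ref{exit}, and the Thurston measure to the pluriharmonic measure by
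\cite{mi2}. So Theorem \ref{main} applies.

\qed

\section{The Harmonic Measure and the K\"ahler Class}

Here we prove Theorem \ref{class}. For each finite group $G$ we consider
the growth of the Hodge norm on the $G$-covers of $S$. Its rate along a
Brownian path is an intersection number. Its rate along the
Teichm\"uller geodesic with the same ends depends only on these ends.
Letting $G$ vary, we recover $[\omega]^{n-1}$ up to scale from the class
of the harmonic measure.

We first recall some facts about $\overline\M_g$ from \cite{acg}. The
space $H^2(\overline\M_g,\mathbb R)$ is spanned by the Hodge class
$\lambda$ and the boundary classes $\delta_0,\dots,\delta_{[g/2]}$. Put
$\delta=\sum\delta_i$. Mumford's formula is $12\lambda=\kappa+\delta$.
Results stated for manifolds will be applied on a smooth finite Galois
cover of $\overline\M_g$, which exists by \cite{lo}.

Let $\alpha$ be an invariant closed $(1,1)$-form with
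$0\leq\alpha\leq C\omega_{KE}$. By the Skoda-El Mir theorem its
extension by zero is a closed current on $\overline\M_g$, with a class
$[\alpha]$.

\begin{lemma}\label{numbers}
For $n$ such forms,
$\int_{\M_g}\alpha_1\wedge\cdots\wedge\alpha_n=[\alpha_1]\cdots[\alpha_n]$.
If $\omega$ is an admissible K\"ahler form, then $[\omega]$ is nef and
big.
\end{lemma}

{\bf Proof.} We follow the cut-off argument of \cite[Section 4]{lsy2}.
In pinching coordinates, $\omega_{KE}$ has a potential of size
$O(1+\sum\log|\log|t_j||)$. The local potentials of $\alpha$ and of
$C\omega_{KE}-\alpha$ are plurisubharmonic, hence bounded above. So the
potential of $\alpha$ obeys the same bound. Thus
$\alpha=\alpha^0+\sqrt{-1}\partial\bar\partial u$, where $\alpha^0$ is
smooth on $\overline\M_g$ and $u$ is integrable for the Poincar\'e
volume.

There are compactly supported cut-off functions $\rho_\epsilon\to1$ on
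$\M_g$ with $\partial\bar\partial\rho_\epsilon$ uniformly bounded in the
Poincar\'e metric. If $\beta$ is a closed $(n-1,n-1)$-form bounded in
this metric, then
\[
\int\rho_\epsilon\,\partial\bar\partial u\wedge\beta
=\int u\,\partial\bar\partial\rho_\epsilon\wedge\beta\longrightarrow0.
\]
So we can replace each $\alpha_j$ in turn by $\alpha^0_j$, which proves
the formula. The current $\omega$ has zero Lelong numbers, so its class
is nef \cite{de}. It is big because $[\omega]^n=\int\omega^n>0$.

\qed

Let $G$ be a finite group. Each homomorphism $\rho:\pi_1(S)\to G$ defines
a principal $G$-cover $S_\rho$, which may be disconnected. Let
\[
V=\bigoplus_\rho H^1(S_\rho,\mathbb R),\qquad \dim V=2r.
\]
A point $x\in\T$ gives a Hodge norm on $V$ and on $\bigwedge^rV$. Define
\[
f_G(x,y)=\log\sup_{0\neq v\in\bigwedge^rV}\frac{\|v\|_y}{\|v\|_x}.
\]
This function is $\Mod$-invariant, symmetric and subadditive.
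Teichm\"uller maps lift to the covers, so $0\leq f_G(x,y)\leq r\,d(x,y)$.

Let $\theta_G$ be the first Chern form of the Hodge bundle of $V$. It is
invariant, semipositive and nonzero. By the Schwarz lemma for the period
map it is at most a constant times $\omega_{KE}$. The Hodge metric has
logarithmic growth, so $\lambda_G=[\theta_G]$ is the Hodge class of the
family of admissible covers.

\begin{lemma}\label{span}
The classes $\lambda_G$ span $H^2(\overline\M_g,\mathbb R)$.
\end{lemma}

{\bf Proof.} Let $\gamma_i$ be the vanishing curve of $\delta_i$. If
$\rho(\gamma_i)$ has order $k$, then over a node with parameter $t$ the
cover has $|G|/k$ nodes with parameter $t^{1/k}$. The dualizing sheaf of
the cover is the pull-back of that of the base. Mumford's formula for
the covers therefore shows that $\lambda_G$ is a positive multiple of
\[
\kappa+\sum_ib_i\delta_i,
\]
where $b_i$ is the mean over all $\rho$ of
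$\operatorname{ord}(\rho(\gamma_i))^{-2}$.

The trivial group has $b_i=1$ for all $i$. The group $\mathbb Z/2$ has
$b_0<1$ and $b_i=1$ for $i\geq1$. So the span contains $\delta_0$ and
$\kappa+\sum_{i\geq1}\delta_i$.

Now let $G$ be the Heisenberg group of order $p^3$, where $p$ is an odd
prime, and put $q=p^{-2}$. A nontrivial character of the center has mean
$q$ on the commutator of two random elements. So a product of $i$ random
commutators is trivial with probability $Q_i=(1+(p-1)q^i)/p$. For
$i\geq1$ it follows that $\rho(\gamma_i)=1$ with probability
$Q_iQ_{g-i}/Q_g$, and that $\rho(\gamma_i)$ has order $p$ otherwise.
Hence
\[
b_i=q+(1-q)\frac{Q_iQ_{g-i}}{Q_g}=A_p+B_p(q^i+q^{g-i}),
\]
where $A_p$ and $B_p>0$ do not depend on $i$. These $b_i$ tend to $0$ as
$p\to\infty$. So the span contains $\kappa$, and then also
$\sum_{i\geq1}\delta_i$. Consequently it contains
$\sum_{i\geq1}(q^i+q^{g-i})\delta_i$ for infinitely many $q$. The
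polynomials $q^i+q^{g-i}$, $1\leq i\leq g/2$, are linearly independent,
so the span contains every $\delta_i$.

\qed

Fix an admissible K\"ahler metric $\omega$, and use the notation of
Section 2.

\begin{lemma}\label{lyap}
There is a constant $c_n>0$, depending only on $n$, such that for almost
every sequence in $\Omega$,
\[
\lim_{|k|\to\infty}\frac{f_G(x_0,x_k)}{|k|}=\chi_G,\qquad
\chi_G=c_n\frac{\lambda_G\cdot[\omega]^{n-1}}{[\omega]^n}>0.
\]
\end{lemma}

{\bf Proof.} By Kingman's theorem and reversibility the limit exists, is
constant, and equals the limit as $k\to+\infty$ of the mean of
$f_G(x_0,x_k)/k$ over $\Omega/\Gamma$.

Let $v$ be the wedge product of a basis of a Lagrangian subspace of $V$,
and put $\varphi_v(x)=\log\|v\|_x$. In a suitable real symplectic basis,
$\|v\|^2=1/\det\operatorname{Im}\Pi$, where $\Pi$ is the period matrix.
Hence $\sqrt{-1}\partial\bar\partial\varphi_v=\pi\theta_G$. Since
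$\omega$ is K\"ahler,
\[
\Delta\varphi_v=\Psi,\qquad
\Psi=c_n\,\frac{\theta_G\wedge\omega^{n-1}}{\omega^n}.
\]
The function $\Psi$ is bounded, invariant and independent of $v$. By
Lemma \ref{numbers} its mean over $\T/\Gamma$ is $\chi_G$. As
$\varphi_v$ is Lipschitz, the expectation of
$\varphi_v(x_k)-\varphi_v(x)$ for the motion started at $x$ is
$\int_0^k(e^{t\Delta}\Psi)(x)\,dt$.

Let $\Phi(x,y)$ be the average of $\varphi_v(y)-\varphi_v(x)$ over the
Lagrangian subspaces, for the probability measure invariant under the
unitary group of the Hodge structure at $x$. We have just shown that
$\Phi(x_0,x_k)$ has mean $k\chi_G$ over $\Omega/\Gamma$.

Clearly $\Phi\leq f_G$. Conversely, both Hodge norms are compatible with
the symplectic form, so the $r$ most expanded directions from $x$ to $y$
can be chosen to span a Lagrangian subspace. Let $v_0$ be its wedge
product, with $\|v_0\|_x=1$. Then
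$\|v\|_y\geq e^{f_G(x,y)}|\langle v,v_0\rangle_x|$. On unit Lagrangian
vectors $\langle v,v_0\rangle_x$ is a nonzero real analytic function, so
the logarithm of its absolute value is integrable. By homogeneity the
integral depends only on $r$. Thus $f_G-\Phi$ is bounded, which proves
the lemma.

\qed

{\bf Proof of Theorem \ref{class}.} We transfer Lemma \ref{lyap} from
the path to the geodesic $L=L(\xi_-,\xi_+)$. Parametrize $L$ by arc
length, and write $y_k=L(s_k)$ with $s_0=0$. By \eqref{proj} the
increments of $s_k$ are stationary and integrable. The ergodic theorem
gives a constant $\ell$ with $s_k/k\to\ell$ as $k\to\pm\infty$.

The sequence $d(x_k,y_k)$ is stationary and has integrable increments.
So $d(x_k,y_k)/k$ converges, and the limit is $0$ by recurrence. Since
$f_G$ is Lipschitz in each variable, we obtain
\[
f_G(y_0,y_k)=\chi_G|k|+o(|k|).
\]
In particular $\ell\neq0$. Also $s_{k+1}-s_k=o(|k|)$. Therefore, for
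$\nu\times\nu$-almost every pair of ends,
\begin{equation}\label{rate}
\lim_{|s|\to\infty}\frac{f_G(L(0),L(s))}{|s|}=\frac{\chi_G}{|\ell|}.
\end{equation}
The left side depends only on the two ends, and $\ell$ does not depend
on $G$.

Suppose that the harmonic measures $\nu$ and $\nu'$ of $\omega$ and
$\omega'$ are not mutually singular. Then neither are $\nu\times\nu$ and
$\nu'\times\nu'$, so the right side of \eqref{rate} is the same for the
two metrics. By Lemmas \ref{span} and \ref{lyap} there is $t>0$ with
\[
\alpha\cdot[\omega]^{n-1}=t\,\alpha\cdot[\omega']^{n-1}
\qquad\text{for all }\alpha\in H^2(\overline\M_g,\mathbb R).
\]
Taking $\alpha=[\omega]$ and $\alpha=[\omega']$, we find
\[
([\omega]^{n-1}\cdot[\omega'])\,([\omega]\cdot[\omega']^{n-1})
=[\omega]^n\,[\omega']^n.
\]
So equality holds in the Khovanskii-Teissier inequality
\[
[\omega]^{n-1}\cdot[\omega']\geq([\omega]^n)^{1-1/n}([\omega']^n)^{1/n}.
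\]
For nef and big classes this forces $[\omega]$ and $[\omega']$ to be
proportional \cite[Theorem D]{bfj}.

\qed

{\bf Proof of Corollary \ref{pert}.} By \cite[Section 4]{lsy2} the
classes of the Ricci and K\"ahler-Einstein metrics are positive
multiples of the logarithmic canonical class $13\lambda-\delta$. By
Wolpert's theorem \cite{wo} the class of $h$ is a positive multiple of
$\kappa=12\lambda-\delta$. These two classes are linearly independent.
So the classes $[\tau+Ch]$, $C\geq0$, are pairwise nonproportional, and
Theorem \ref{class} applies.

\qed

\end{document}
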